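# One Tile, No Rotation: A Universal Tetromino for Self-Assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine et al. showed that one rotatable polygon can simulate every system of the abstract Tile Assembly Model (aTAM). They conjectured that one non-rotatable tile cannot perform unbounded computation from a finite seed. We remove rotation from their theorem and disprove the conjecture: one tetromino with a fixed glue pattern, used by translation only, is universal. If the glue pattern may depend on the simulated system, a seed of four tiles suffices, and four is optimal.

## 1. Previous work and new results

Doty et al. [2] constructed a set of square tiles that simulates every aTAM system. Using it, Demaine et al. [1] proved the following.

- **With rotation,** one fixed many-sided polygon simulates every singly seeded aTAM system of temperature at least 2 from a finite seed (Theorem 5.2). A polygon depending on the system needs only a one-tile seed (Theorem 5.3).
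- **Without rotation,** one tile simulates $n$ steps of a cellular automaton from a seed of $O(n)$ tiles (Theorem 6.2).
- **Without rotation,** a stable seed of at most three copies of one tile either cannot grow or can grow without bound (Lemma 6.3, Theorems 6.4 and 6.6).

Their Conjecture 6.7 says that without rotation, an $n$-tile seed produces either $O(n^2)$ tiles or unbounded assemblies.

The later work I know does not remove rotation. Computation with polyominoes or polygons at temperature 1 [4, 5] uses many tile types. The aperiodic monotile [6] and the undecidability theorems for few tiles [7] concern tilings rather than seeded growth. This account is from memory. To my knowledge, the time-bounded simulation above remains the best positive result for one translated tile in the plane.

Let $S$ be the skew tetromino
$$S=([0,1]\times[0,2])\cup([1,2]\times[1,3]).$$
In both theorems, $\Gamma$ is any aTAM system with a one-tile seed, at any temperature. Section 2 defines the terms.

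**Theorem 1.** There is one glue pattern on $S$ such that, for every $\Gamma$, translates of this tile cleanly simulate $\Gamma$ at temperature 6 from a finite stable seed.

**Theorem 2.** For every $\Gamma$ there is a glue pattern on $S$ whose translates strongly and cleanly simulate $\Gamma$, at temperature 18 and scale 798, from a stable seed of four tiles. No choice of polygons and temperatures achieves this for all $\Gamma$ with fewer than four seed tiles.

**Corollary 3.** Conjecture 6.7 of [1] is false. Even for the fixed tile of Theorem 1, it is undecidable whether a seed has bounded growth. For seeds with bounded growth, no computable function of the seed size bounds the assembly size.

The price of removing rotation is a higher constant temperature (the universal tile of [1] uses 2) and a constant factor in scale. I do not claim these constants are optimal.

I recall that the abstract of the conference version of [1] says that longer translation-only simulations must induce infinite assembly. I cannot check its hypotheses. Corollary 3 shows that such a statement cannot hold at all temperatures in the model of the arXiv version.

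**Method.** As in the "slider" of [1], a tile's state is a small vertical offset, chosen from a set with distinct triple sums. The new observation is that every erroneous attachment is then the point reflection of a legal two-neighbour attachment (Section 3). We build a universal growth process in which each such reflected position is already occupied (Section 4). We also borrow input/output marking of sides from [8], and the sharing of two spare neighbours of a hexagonal site from [1, Section 3].

## 2. Definitions

An **aTAM system** $\Gamma=(T,\tau,\sigma)$ has a finite set $T$ of unit square types, a temperature $\tau\ge1$ and a finite stable seed $\sigma$. Type $t$ has a glue $g_d(t)$ on side $d$. Each glue has a nonnegative integer strength, and equal abutting glues bond with that strength.

A **one-tile system** is the translation-only model of [1]. Finitely many disjoint boundary segments of a polygon, called *patches*, carry glues. Copies are translated and must have disjoint interiors. Two patches bond if they coincide and have the same glue.

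In both models a tile may attach if it overlaps nothing and its bonds total at least the temperature. An assembly is *stable* if every cut has at least that strength. Write $\pi\to\pi'$ if a finite or infinite sequence of attachments leads from $\pi$ to $\pi'$. This relation is transitive, because each attachment depends on finitely many earlier tiles. An assembly is *producible* if it is reachable from the seed, and *terminal* if it is producible and nothing can attach.

Our simulators place tiles at lattice sites, each in one of finitely many states. For tetrominoes the state is the offset, which replaces the rotation angle of [1].

A *representation* $R$ at scale $c$ divides the lattice into $c\times c$ blocks and maps the contents of each block to a type of $T$ or to "empty". Empty blocks map to "empty", and a block representing $t$ still does so after tiles are added. It is a **simulation** if:

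1. $R$ maps the producible assemblies onto those of $\Gamma$, and likewise the terminal assemblies.
2. For producible $\pi$, the relation $\pi\to\pi'$ implies $R(\pi)\to R(\pi')$.
3. Every producible pair $\alpha\to\alpha'$ of $\Gamma$ is the image of a producible pair $\pi\to\pi'$.

It is **strong** if, for *every* producible $\pi$, each single attachment to $R(\pi)$ is realized by finitely many attachments to $\pi$. It is **clean** if every nonempty block represents a tile or shares an edge with a block that does. Simulations compose, and so do strong simulations. We check cleanliness separately.

**Criterion.** Suppose that $R$ maps seed to seed, that each attachment changes the image by at most one legal attachment, and that the condition defining "strong" holds. Then $R$ is a strong simulation.

Indeed, assembly sequences then project and lift step by step, and terminal assemblies have terminal images. Any producible preimage of a terminal assembly extends to a terminal assembly with the same image.

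The constructions use one external theorem.

**Theorem U** ([2]; see [3] for the formulation). There is a finite aTAM tile set $U$ such that every singly seeded aTAM system $\Gamma$ is cleanly simulated by $(U,2,\sigma_\Gamma)$, for a finite stable seed $\sigma_\Gamma$ computable from $\Gamma$.

Every simulation constructed below is strong. So Theorem 1 is strong whenever the simulation supplied by Theorem U is.

## 3. From many types to one tetromino

View $\mathbb Z^2$ as a triangular lattice with directions
$$e_0=(1,0),\quad e_1=(0,1),\quad e_2=(-1,1),\quad e_{k+3}=-e_k.$$
Indices are taken modulo 6, and $e_{k-1}+e_{k+1}=e_k$. Put $M=114$.

A **lattice system** consists of a finite set $Q$ of types, a threshold $\theta$, a finite seed, and integer weights
$$0\le w(s,d,t)=w(t,-d,s)<\theta .$$
Here $w(s,d,t)$ is the bond between $s$ at $x$ and $t$ at $x+d$. A type may attach at an empty site if its bonds total at least $\theta$.

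Each type has an *address* in $(\mathbb Z/M)^2$. We require that seed tiles have the addresses of their sites, and that $w(s,d,t)>0$ only if the address of $t$ is that of $s$ plus $d$. Thus every tile in a producible assembly has the address of its site. In particular, types that bond are distinct, and the neighbours of any site have pairwise distinct types.

A **critical pair** with centre $s$ consists of types $a,b$ and directions $d\ne d'$ with
$$w(s,d,a)+w(s,d',b)\ge\theta .$$
The system is **safe** if, for every critical pair, each producible assembly with $a$ at $y+d$ and $b$ at $y+d'$ also occupies the *mirror site* $y+d+d'$. This is required regardless of what occupies $y$.

**Lemma 4.** For every safe lattice system there is a glue pattern on $S$, depending only on $Q$ and $w$, that reproduces it at temperature $\theta$. That is, producible assemblies correspond bijectively, preserving attachments and bond strengths.

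*Proof.* Number the types $1,\dots,N$ and put $h_t=4^{t-N-2}\in(0,\frac1{16}]$. By base-4 expansion, a sum of at most three $h_t$'s determines its multiset of indices. Define
$$L(i,j)=(2i,\ \tfrac94 i+\tfrac52 j).$$
Represent type $t$ at site $x$ by $S+L(x)+(0,h_t)$.

Two copies with offsets of absolute value below $\frac18$ overlap exactly when their sites agree. Indeed, different values of $i$ give vertical strips with disjoint interiors. Equal $i$ and different $j$ give a vertical displacement greater than 2.

*The glues.* For each triple with $w(s,d,t)>0$ put
$$v(s,d,t)=L(d)+(0,h_t-h_s).$$
These vectors are distinct because $s\ne t$, and $v(t,-d,s)=-v(s,d,t)$. For each such triple with $d\in\{e_0,e_1,e_5\}$, create a new glue of strength $w(s,d,t)$. Put it on two patches, $p$ and $p-v(s,d,t)$, located as follows.

| $d$ | $p$ is chosen in | so $p-v$ lies in |
|---|---|---|
| $e_0$ | $\{2\}\times(\frac52,3)$ | $\{0\}\times(0,1)$ |
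| $e_1$ | $\{1\}\times(\frac{11}4,3)$ | $\{1\}\times(0,1)$ |
| $e_5$ | $\{2\}\times(1,\frac32)$ | $\{0\}\times(1,2)$ |

All six segments lie on $\partial S$. Choose rational midpoints, one pair at a time, so that all are distinct. Then make the patches short enough to be disjoint. Two copies now bond exactly when their displacement is some $v(s,d,t)$, and the strength is $w(s,d,t)$. Hence every lattice attachment is reproduced.

*There are no other attachments.* Suppose a copy attaches to the image of a producible assembly. Since it has a bond, its position is $L(x)+(0,h)$ with $|h|<\frac18$, for a unique site $x$. This site must be empty.

Let its bonded neighbours have types $a_k$ and sites $x+d_k$. There are at least two, since all weights are below $\theta$. The $k$th bond comes from a triple $(s_k,d_k,t_k)$ with $s_k\ne t_k$ and
$$h=h_{a_k}+h_{s_k}-h_{t_k}.$$
For $k\ne l$ we therefore have an equality of multisets
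$$\{a_k,s_k,t_l\}=\{a_l,s_l,t_k\}.\tag{1}$$

Suppose $t_k=a_k$ for some $k$. Then $\{s_k,t_l\}=\{a_l,s_l\}$, so $t_l=a_l$ and $s_l=s_k$ for every $l$. This is a legal attachment of type $s_k$.

Otherwise $t_k\notin\{a_k,s_k\}$ for all $k$. By (1), all the $t_k$ equal one type $t$. Since $a_k\ne a_l$, (1) also gives $s_k=a_l$ whenever $k\ne l$. The $a_l$ are distinct, so there are exactly two bonds, and
$$w(t,-d_1,a_2)+w(t,-d_2,a_1)\ge\theta.$$
Put $y=x+d_1+d_2$. Then $a_2$ is at $y-d_1$ and $a_1$ is at $y-d_2$. By safety, $y-d_1-d_2=x$ is occupied, a contradiction. ∎

## 4. Safe lattice systems simulate the aTAM

Call an aTAM system **prepared** if:

- its seed is one tile $s_0$ at the origin, with null north and west glues;
- the east glue $g_*$ of $s_0$ has strength at least $\tau$ and occurs on no other side of any type;
- the cells $(1,0),(0,1),(1,1)$ are never occupied.

**Proposition 5.** Let $\Gamma=(T,\tau,\sigma)$ be an aTAM system. It is strongly simulated at scale $M$ by a safe lattice system with a stable seed, in each of the following ways.

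**(A)** For any $\Gamma$: with $\theta=6$, and with types and weights depending only on $T$ and $\tau$.

**(B)** For prepared $\Gamma$: with $\theta=18$ and a four-tile seed.

In both cases every nonempty block is within $\ell_\infty$-distance 1 of a block representing a tile.

The proof occupies this section. Simulated tiles sit at the junctions of a grid, and their glues travel along the grid lines. A scaffold carrying no information grows in the grid's faces and supports these signals.

### 4.1 Specifying weights by rules

A non-seed type $q$ is specified by an address and a set of *input* directions. Each input $d$ has a positive weight and a set of *accepted* types, always restricted to the appropriate address. The input weights sum to $\theta$.

The *closed* sides of a non-seed type are its inputs. Seed types have no inputs, and their closed sides are those facing other seed tiles.

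Set $w(q,d,a)=w(a,-d,q)$ equal to the weight of input $d$ of $q$ whenever that input accepts $a$ and side $-d$ of $a$ is not closed. The only other bonds will join closed sides of two seed types. Induction on attachments gives:

> Closed sides always face occupied sites. Seed types never attach. A non-seed type can attach at an empty site exactly when every input faces an accepted type.

Indeed, an empty site faces no closed side, so a new tile can bond only through its own inputs, and it needs all of them. We call the tiles at its inputs its *parents*.

### 4.2 Layout

A site is a **junction** if both coordinates are divisible by $M$. The 113 sites between two horizontally or vertically consecutive junctions form a **channel**. Positions 22 through 92 are its **middle**.

The remaining sites form **faces**, the translates of $[1,113]^2$ by $M\mathbb Z^2$. The **core** of this face is its subset $22\le i+j\le206$, and other cores are obtained by translation.

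A **fan** is a set of three consecutive directions, or the corresponding three neighbours of a site. For an axis direction $d\in\{\pm e_0,\pm e_1\}$, let $d^+$ be the unique member of $\{e_2,e_5\}$ consecutive to $d$.

Colour sites by $\chi(i,j)=i+8j \bmod 19$. This colouring is $M$-periodic, since $M=6\cdot19$. For each site $c$ of colour 0 and each $k$, consider the triangle
$$A=c+e_k,\qquad B=c+2e_k,\qquad D=c+e_k+e_{k+1}.$$
For $k=0,\dots,5$ the colours are
$$A:\ 1,8,7,18,11,12;\qquad B:\ 2,16,14,17,3,5;\qquad D:\ 9,15,6,10,4,13.$$
Each nonzero colour appears once, so all these triangles are pairwise disjoint.

Call such a triangle a **sprout** if $c$ is not a junction and $D$ is in a face. Sprouts contain no junction, since junctions have colour 0. They contain no neighbour of a junction either, since those sites belong to triangles whose $c$ is that junction.

### 4.3 Ordinary types

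A channel tile carries a *signal* $(g,d)$, meaning glue $g$ travelling in direction $d$. A junction tile represents a type of $T$. There are four kinds of **ordinary** types.

**(F) Face types.** There is one for each face address and fan. Its inputs are the fan, each of weight $\theta/3$. They accept every type, with one exception in case (B) stated below.

**(V) Sprout types.** There is one for each sprout modulo $M$, with the address of $D$. Its inputs point to $A$ and $B$, each of weight $\theta/2$. At $A$ it accepts every ordinary type. At $B$ it accepts every ordinary type whose side facing $A+B-D$ is closed.

**(C) Channel types.** There is one for each channel address, glue $g$ (possibly null), direction $d$ along the channel, and fan containing $-d$. It carries $(g,d)$. Its inputs are the fan, each of weight $\theta/3$. Input $-d$ accepts types carrying $(g,d)$, and junction types representing a $t$ with $g_d(t)=g$. The other two inputs accept every type.

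We restrict the last step of a signal. If $y$ is a junction, a type at $y+d$ whose signal travels towards $y$ must use the fan
$$y+2d,\qquad y+d+d^+,\qquad y+d^+.\tag{2}$$

**(J) Junction types.** There is one for each $t\in T$ and each set $I$ of sides of $t$ with total strength at least $\tau$. It represents $t$. Each $d\in I$ is an input accepting the types that carry $(g_d(t),-d)$. If $|I|\le2$, choose one $d\in I$ and add the input $d^+$, which accepts every type. For two, three or four inputs, the weights are respectively
$$(\tfrac\theta2,\tfrac\theta2),\qquad(\tfrac\theta3,\tfrac\theta3,\tfrac\theta3),\qquad(\tfrac\theta3,\tfrac\theta3,\tfrac\theta6,\tfrac\theta6).$$

The block of $x\in\mathbb Z^2$ is $Mx+[-57,56]^2$. It represents whatever its junction tile represents.

### 4.4 Seeds

**Case (A).** A *wheel* is a site together with its six neighbours. For each cell $x$ of $\sigma$, occupy all wheels centred in $Mx+[-112,112]^2$. Their union is $Mx+[-113,113]^2$ without the two corners $Mx\pm(113,113)$. It contains just one junction, together with the four channels and four cores around it.

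Let this junction represent $\sigma(x)$, and let its channels carry its outgoing glues. On a channel joining two seed junctions, use either one's signal throughout.

A seed type records its address, its closed sides, and its signal or represented type, if any. Include all such records in $Q$, so that $Q$ does not depend on $\sigma$. Facing closed sides of seed types with compatible addresses bond with weight 2.

Each wheel is 3-edge-connected. The wheels form a connected overlapping family, because $\sigma$ is connected. Every cut therefore splits a wheel and has weight at least 6, so the seed is stable.

**Case (B).** Write
$$u_i=(i,3),\qquad m_i=(i,2),\qquad l_i=(i+1,1),\qquad f=(101,0).$$
Each site used below gets its own **starter type**. The seed is $\{m_1,m_2,u_1,l_1\}$, with bond weights
$$m_1u_1=m_1l_1=11,\qquad m_2u_1=m_2l_1=7,\qquad m_1m_2=6.$$
Its seven cuts have weights $18,18,20,24,24,28,36$, so it is stable. The remaining starter types accept exactly the following parents.

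| Type | Parents (weights) |
|---|---|
| $u_i$, $2\le i\le100$ | $u_{i-1}$ (10), $m_i$ (8) |
| $l_i$, $2\le i\le99$ | $l_{i-1}$ (10), $m_i$ (8) |
| $m_{i+1}$, $2\le i\le99$ | $u_i,m_i,l_i$ (6 each) |
| $m_{101}$ | $m_{100}$ (9), $u_{100}$ (9) |
| $l_{100}$ | $l_{99},m_{100},m_{101}$ (6 each) |
| $f$ | $l_{99}$ (7), $l_{100}$ (11) |

The tile $f$ lies in a channel and carries $(g_*,-e_0)$. All other starter tiles lie in the *starter face* $[1,113]^2$. The exception in rule (F) is that it accepts no starter type other than $f$. We declare that a block containing $m_1$ represents $s_0$.

By induction, starter types occur only at their designated sites. Every other starter tile is an ancestor of $f$, and the acceptance rules allow no ordinary tile before $f$. Hence the starter is completed before anything else happens.

### 4.5 Safety

First note:

> **(P)** If a tile at $y+d$ carries a signal towards the junction $y$, then $y+d^+$ and $y+d+d^+$ are occupied.

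For ordinary tiles this follows from (2). For seed tiles in case (A), both sites lie in a core contained in the seed.

Consider a critical pair whose centre is not a starter type. All bonds of that centre have weight $\theta/2$ or at most $\theta/3$. So both bonds in the pair have weight $\theta/2$.

Such bonds occur only on the edges $AD$ and $BD$ of sprouts, and on edges at junctions. By the disjointness in Section 4.2, the centre is a (V) type or a two-input (J) type, and the two bonds are its inputs. For (V), the mirror site $A+B-D$ is faced by a closed side of $B$, so it is occupied. For (J), the mirror site is occupied by (P).

Now let the centre be a starter type. Its bonds have weight at most 11, and those to ordinary types have weight 6. Since $6+11<18$, only bonds between starter types can be critical. The following list is complete, where $r$ stands for $u$ or $l$.

| Centre | Critical pair | Mirror site |
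|---|---|---|
| $m_1$ | $u_1,l_1$ | $m_2$ |
| $u_1$ or $l_1$ | $m_1,m_2$ | $l_1$ or $u_1$, respectively |
| $r_i$, where bond $r_ir_{i+1}$ has weight 10 | $m_i,r_{i+1}$ | $m_{i+1}$ |
| $r_i$, where bond $r_{i-1}r_i$ has weight 10 | $r_{i-1},m_i$ | $m_{i-1}$ |
| $r_i$, where both have weight 10 | $r_{i-1},r_{i+1}$ | $r_i$ |
| $u_{100}$ | $u_{99},m_{101}$ | $m_{100}$ |
| $m_{101}$ | $m_{100},u_{100}$ | $u_{99}$ |
| $f$ | $l_{99},l_{100}$ | $m_{100}$ |

In every row, the mirror site belongs to the seed or holds a parent of a member of the pair. The system is therefore safe.

### 4.6 Every step is legal and local

Rule (C) and the seed definitions give:

> **(T)** A tile carrying $(g,d)$ is joined, by an unbroken line of such tiles in direction $-d$, either to $f$ or to a junction tile representing a type with glue $g$ on side $d$.

In case (B), the first junction tile must use the signal from $f$. It therefore sits at the origin and represents $s_0$, which leaves the image unchanged. By (T), every other junction attachment, in either case, is a legal attachment of $\Gamma$. Non-junction attachments do not change the image.

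Again by (T), every nonempty channel has an endpoint whose block represents a tile. The first tile of a face is a seed tile or has a parent on the boundary of that face. So every nonempty face has a corner whose block represents a tile. This proves the distance claim in Proposition 5.

### 4.7 Every legal step remains possible

Call a producible assembly **saturated** if no non-junction type can attach. Every producible assembly extends to a saturated one without adding junction tiles, by scheduling the available attachments fairly.

Fix a saturated assembly. Call every face other than the starter face **good**. By (F), a site of a good face is occupied whenever one of its fans is occupied.

**Claim 1 (rows).** Suppose $x,x+e_k,\dots,x+ne_k$ hold ordinary non-junction tiles, with $n\ge20$. Suppose the sites $y_i=x+ie_k+e_{k+1}$, for $0\le i<n$, lie in a good face. Then all the $y_i$ are occupied.

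*Proof.* One of the first 19 sites of the run has colour 0. It defines a sprout with $A,B$ in the run and $D$ among the $y_i$. By disjointness of sprouts, the tile at $B$ has kind (F) or (C), so its inputs form a fan. There are three cases.

- The fan contains $e_{k+2}$. Then $D=B+e_{k+2}$ is occupied.
- The fan contains $e_{k+4}$, which points to $A+B-D$. Then rule (V) and saturation show that $D$ is occupied.
- The fan is $\{e_{k-1},e_k,e_{k+1}\}$. Then $A$, $B$ and $B+e_{k+1}$ form an occupied fan of $D$, so $D$ is occupied.

An occupied $y_i$, together with two sites of the run, gives an occupied fan for each adjacent $y_{i\pm1}$. So the whole row is occupied. ∎

Reversing the run gives the same statement on its other side. Thus Claim 1, the layout and rule (2) are invariant under $x\mapsto-x$, under $(i,j)\mapsto(j,i)$, and under translation by $M\mathbb Z^2$. We use these symmetries below.

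**Claim 2 (cores).** If the middle of a channel is occupied, so is the core of each good face bordering it.

*Proof.* If the face has a seed junction as a corner, its core is in the seed. Otherwise all tiles in the face and in that middle are ordinary. By symmetry, take the face $[1,113]^2$ and the middle $\{(i,0):22\le i\le92\}$.

Repeated use of Claim 1 shows that $(i,j)$ is occupied for $0\le j\le41$ and $22\le i\le92-j$. This region contains the hexagon
$$X(c)=c+\{(i,j):|i|,|j|,|i+j|\le20\}$$
for $c=(42,21)$.

Suppose $X(c)$ is occupied, and both $X(c)$ and $X(c+e_k)$ lie in the face. Apply Claim 1 to the two 21-site sides meeting at $c+20e_k$. This gives every new site of $X(c+e_k)$ except $c+21e_k$, and that site then has an occupied fan.

Hence $X(c)$ is occupied for every $c\in[21,93]^2$. These hexagons cover the core: given a core site, obtain $c$ by moving each coordinate to the nearest value in $[21,93]$. ∎

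**Claim 3 (channels).** At an occupied junction, name the channels and faces by compass directions.

(a) If the NE and SE faces are good and the SE core is occupied, then the east channel is full.

(b) If all four faces are good and the east channel is full, then the north channel is full.

*Proof.* Put the junction at the origin. Suppose the channel in question is not full, and take its empty site nearest the origin. By (T), the preceding tile is the junction or carries its outgoing signal. It suffices to find an occupied, permitted fan containing that tile, since this contradicts saturation.

(a) Let the empty site be $(i,0)$. If $i\le92$, use $(i-1,0),(i,-1),(i+1,-1)$, whose last two sites lie in the SE core. If $i>92$, the middle is occupied, so the NE core is occupied by Claim 2. Then use $(i-1,0),(i-1,1),(i,1)$. For $i=113$ this is the fan required by (2).

(b) The NE core is occupied by Claim 2. Consider the sites of that face with $i+j\le21$, in order of increasing $j$ and then decreasing $i$. Each has the occupied fan $(i+1,j),(i+1,j-1),(i,j-1)$, so each is occupied. Thus $(1,j)$ is occupied for $0\le j\le113$.

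At the empty site $(0,j)$, use $(0,j-1),(1,j-1),(1,j)$. For $j=113$ this is again the fan (2). ∎

**Claim 4.** Every occupied junction, other than the origin in case (B), has four full channels.

*Proof.* This is immediate for seed junctions. Any other such junction has a full input channel by (T). Its four faces are good; in case (B) this holds because $\Gamma$ is prepared.

By symmetry, let the east channel be full. Claim 3(b) gives the north channel. Claim 2 gives the SE core, so the reflected form of 3(a) gives the south channel. The negated form of 3(b) then gives the west channel. ∎

**Claim 5.** In case (B), if the origin is empty, its junction tile can attach. If it is occupied, its south channel is full.

*Proof.* The starter is complete by saturation. If the origin is empty, no junction is occupied, so the only signal is the one from $f$. It passes west through the middle of the channel, using the fans $(i+1,0),(i,1),(i-1,1)$.

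Claim 2 now gives the SE core. The signal continues to $(1,0)$ using the fans $(i+1,0),(i+1,-1),(i,-1)$, the last of which is (2). By (P), the junction type $(s_0,\{e_0\})$ can attach.

If the origin is occupied, that same middle is occupied by (T). Claim 2 gives the SE core, and the reflected form of 3(a) gives the south channel. ∎

To finish, let $\pi$ be producible. Suppose $t$ can attach to $R(\pi)$ at $x$, and let $I$ be its set of matching sides of positive strength. Saturate $\pi$. In case (B), add the origin tile if necessary and saturate again. None of this changes the image.

By Claims 4 and 5, the channel from $M(x+d)$ to $Mx$ is full for every $d\in I$. Here we use that $s_0$ can bond only on its south side in case (B). Since $Mx$ is empty, (T) shows that these channels carry the neighbours' glues towards $Mx$. By (P), the extra input of $(t,I)$ is present if one is needed.

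So $(t,I)$ can attach. It has finitely many parents, so finitely many of the preceding attachments suffice. The criterion of Section 2 now proves Proposition 5. ∎

## 5. Preparing an aTAM system

The next lemma supplies the hypothesis of case (B). It also leaves enough empty space to make the final simulations clean.

**Lemma 6.** Every singly seeded aTAM system $\Gamma$ is strongly simulated at scale 7 by an aTAM system $\Gamma'$ that is prepared, up to translation. Moreover, every cell within $\ell_\infty$-distance 2 of a tile of a producible assembly lies in a block that represents a tile or shares an edge with one that does.

*Proof.* Let $\Gamma$ have temperature $\tau$ and seed $t_0$ at the origin. Use temperature $2\tau$ and blocks $7x+[-3,3]^2$.

For each glue $g$ and side $d$, create glues $[g,d,i]$ for $0\le i\le6$. Their strength is $2\tau$ for $i\le5$, and twice the strength of $g$ for $i=6$. Create the following types.

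- An *arm* $(g,d,i)$, for $1\le i\le6$, has input $[g,d,i-1]$ on side $-d$ and output $[g,d,i]$ on side $d$.
- A *hub* $(t,I)$ exists for each inclusion-minimal set $I$ of sides of $t$ with total strength at least $\tau$. It has input $[g_d(t),-d,6]$ on each $d\in I$, and output $[g_d(t),d,0]$ on each other side. It represents $t$.

Add six special types. Unless stated otherwise, each link below uses a private glue of strength $2\tau$.

- The seed $s_0$ is at $(1,1)$. It has an unmatched east glue $g_*$ of strength $2\tau$.
- The tile $s_1$ attaches to $s_0$ at $(1,0)$.
- A hub representing $t_0$ attaches to $s_1$ at $(0,0)$. It has the usual north, west and south outputs.
- The tile $s_2$ attaches at $(1,-1)$ by two inputs of strength $\tau$. One is a private glue from $s_1$. The other is a new output placed on the east side of every vertical arm type.
- The tile $s_3$ attaches to $s_2$ at $(2,-1)$.
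- The tile $s_4$ attaches to $s_3$ at $(2,0)$. It has east output $[g_{e_0}(t_0),e_0,2]$.

Unspecified sides are null. A block represents what its hub represents, and the block containing $s_0$ represents $t_0$.

Bonds join inputs to outputs. By induction, using the minimality of $I$, each attachment uses all its inputs and no input is ever exposed. Thus hubs lie on $7\mathbb Z^2$, arms lie between them, and the first hub is the special one. Each later hub represents a legal attachment of $\Gamma$.

An arm can be obstructed only by the arm coming from its destination, in which case the destination already has a hub. The east arm of the special hub can also always start when needed: the site $(0,-1)$ holds or can receive a vertical arm tile, after which $s_2,s_3,s_4$ can attach. So every hub can deliver its glue to each neighbouring empty hub site. Every legal attachment of $\Gamma$ can then be made using a minimal subset of its matching sides. Hence the simulation is strong.

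The cells $(2,1),(1,2),(2,2)$ are never occupied, so $\Gamma'$ is prepared. The 2-neighbourhood of a hub or arm lies in the blocks of that hub and its four neighbours. The 2-neighbourhood of the special tiles lies in $[-2,4]\times[-3,3]$, within the seed block and its east neighbour. ∎

## 6. Proofs of the main results

**Theorem 1.** Apply Proposition 5(A) and Lemma 4 to the tile set $U$ at temperature 2. This gives one glue pattern on $S$, independent of the seed.

Given $\Gamma$, form $\Gamma'$ by Lemma 6. With the seed from Section 4.4, the tetromino simulates $(U,2,\sigma_{\Gamma'})$. That system simulates $\Gamma'$, which simulates $\Gamma$.

Each tetromino lies within one $U$-cell of a represented $U$-tile. Each $U$-tile lies within one $\Gamma'$-cell of a represented $\Gamma'$-tile. So each tetromino lies within two $\Gamma'$-cells of a represented $\Gamma'$-tile. By Lemma 6, the composite simulation is clean. ∎

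**Theorem 2.** Apply Lemma 6, Proposition 5(B) and Lemma 4. The composite is strong and has scale $7\cdot114=798$. It is clean by the distance statements in Proposition 5 and Lemma 6.

For optimality, let $\Gamma$ attach one tile to its seed and stop. A clean simulator must be able to grow, and its growth must be bounded. The result of [1] quoted in Section 1 excludes this for seeds of at most three tiles. (A stable two-tile seed has a bond of full strength, which repeats forever by [1, Lemma 6.3].) ∎

**Corollary 3.** From a Turing machine one can compute a singly seeded aTAM system whose growth is bounded exactly when the machine halts [9]. Theorem 1 effectively converts this system into a seed for the fixed tetromino. Clean simulations preserve boundedness in both directions, so boundedness is undecidable.

Suppose a computable function $F$ bounded the assembly size for all $n$-tile seeds with bounded growth. We could then decide boundedness by a finite search for a producible assembly with more than $F(n)$ tiles. So no such $F$ exists, and in particular no $O(n^2)$ bound holds. ∎

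## References

1. E. Demaine, M. Demaine, S. Fekete, M. Patitz, R. Schweller, A. Winslow, D. Woods. *One tile to rule them all.* arXiv:1212.4756; conference version, ICALP 2014. Numbering follows the arXiv version.
2. D. Doty, J. Lutz, M. Patitz, R. Schweller, S. Summers, D. Woods. *The tile assembly model is intrinsically universal.* FOCS 2012.
3. P.-É. Meunier, M. Patitz, S. Summers, G. Theyssier, A. Winslow, D. Woods. *Intrinsic universality in tile self-assembly requires cooperation.* SODA 2014.
4. S. Fekete, J. Hendricks, M. Patitz, T. Rogers, R. Schweller. *Universal computation with arbitrary polyomino tiles in non-cooperative self-assembly.* SODA 2015.
5. O. Gilbert, J. Hendricks, M. Patitz, T. Rogers. *Computing in continuous space with self-assembling polygonal tiles.* SODA 2016.
6. D. Smith, J. Myers, C. Kaplan, C. Goodman-Strauss. *An aperiodic monotile.* Combinatorial Theory, 2024.
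7. R. Greenfeld, T. Tao, *Undecidability of translational monotilings* (2023); E. Demaine, S. Langerman, *Tiling with three polygons is undecidable* (2024); J. Stade, *Two tiling is undecidable* (2025).
8. S. Cannon et al. *Two hands are better than one (up to constant factors).* STACS 2013.
9. E. Winfree. *Algorithmic Self-Assembly of DNA.* PhD thesis, Caltech, 1998.
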